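\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sg}{\operatorname{sg}}

\title{\bf Metastability of a Non-Attractive Spatial System of Spiking Neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider leaky spiking neurons with reset and a smooth concave activation function. This system is not attractive, and no dual process is available. We assume that the leak rate is at least four times the maximal spiking rate. For every synaptic gain above the mean-field threshold, in every dimension and for large but fixed connection range, we prove both properties of metastability. The extinction time is exponentially large in the volume and asymptotically exponentially distributed, and temporal averages thermalize to an invariant measure of the infinite system. With spontaneous activity, we prove logarithmic mixing time on every regular graph of large degree, at any coupling strength.
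\end{abstract}

\section{Introduction}

The model is the following. Neurons sit on the vertices of a graph, and each carries a membrane potential. A neuron spikes at a rate given by an activation function $\phi$ of its potential. When it spikes, its potential returns to $0$ and those of its neighbors increase by a fixed amount. Leakage also returns the potential to $0$, at rate $\gamma$. If $\phi(0)=0$, a finite network eventually falls silent. Following \cite{cgov,schonmann}, it is called \emph{metastable} if, as it grows, the extinction time becomes exponentially distributed and the temporal averages taken before extinction stabilize. The second property is called \emph{thermalization}.

This version of the Galves--L\"ocherbach model \cite{gl} was introduced in \cite{ferrari}. For the hard threshold $\phi(x)=\mathbf 1_{x>0}$ on $\Z$, Andr\'e proved the first property in \cite{andre19} and the second in \cite{andre22}. His proofs use additivity and duality. Both are lost once the spiking rate depends gradually on the potential: a neuron with a higher potential spikes earlier, and is then lower. Romaro, Najman and Andr\'e \cite{romaro} gave numerical evidence that metastability persists for graded activation functions. The rigorous results for such functions that we know of concern complete graphs \cite{laxa,lm}. For Hawkes processes without reset, \cite{agathe} proves stability on polynomial time scales when the degrees diverge.

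Our main result (Theorem \ref{thm:main}) proves both properties for graded activation functions in a spatial network whose degree stays fixed as the volume grows. It holds for every synaptic gain above the mean-field threshold, and below that threshold the system dies in logarithmic time. The same method gives ergodicity of networks with spontaneous activity (Theorem \ref{thm:spont}). There the degree must be large, but no smallness of the total interaction, of the kind assumed in \cite{gl}, is required. We need concavity, a sufficiently strong leak and many neighbors. In particular, the low-dimensional nearest-neighbor systems simulated in \cite{romaro} are not covered.

The difficulty is to show that the system forgets its initial state. For non-monotone population models this is done in \cite{bd,bccgo} by running two copies with the same noise. Here one cannot expect that coupling to contract. If $\phi$ is nearly linear, one extra spike directly causes about one extra spike, and the resulting reset causes further discrepancies. The network is stable because these discrepancies have opposite signs, which the coupling does not see. We recover the signs by removing neurons one at a time, in the spirit of the cavity method and of Weitz's expansion \cite{weitz}. This shows that, on any graph of large degree, influence propagates according to the signed response of a single neuron. We prove separately that this response has total mass less than one.

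The paper is organized as follows. Section \ref{sec:model} states the results. Section \ref{sec:aux} studies an auxiliary mean-field process, and Section \ref{sec:contr} proves the contraction estimate. Section \ref{sec:exp} combines this estimate with a block construction. The theorems are proven in Section \ref{sec:proof}.

\section{Definition of the model and main results}\label{sec:model}

Let $G$ be a connected $D$-regular graph with vertex set $V$ and graph distance $\dist$. We write $\V_i$ for the set of neighbors of $i$, and $(Ju)_i=D^{-1}\sum_{j\in\V_i}u_j$. The state of the system is $X(t)\in(D^{-1}\N)^V$. Throughout we assume that
\begin{equation}\tag{A}
\phi:[0,\infty)\to[0,1]\text{ is non-decreasing, concave and }C^2,\quad \phi''\text{ is bounded},\quad \gamma\ge4 .
\end{equation}
Up to a change of time unit, the numerical conditions say that $\sup\phi\le\gamma/4$. They are needed in this form only for Lemma \ref{lem:damp}. We write $\psi=\gamma+\phi$, and we call $\lambda=\phi'(0)$ the \textbf{gain}. Examples are $1-e^{-\lambda x}$ and $\tanh(\lambda x)$, where varying $\lambda$ amounts to varying the synaptic weight.

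Each neuron has its own independent \textbf{noise}: a Poisson process of \textbf{leaks} of rate $\gamma$, and a Poisson process of \textbf{rings} of rate $1$ carrying uniform marks in $[0,1]$. At a leak of $i$, $X_i$ is set to $0$. At a ring of $i$ whose mark is below $\phi(X_i)$, the neuron \textbf{spikes}: $X_i$ is set to $0$ and each $X_j$, $j\in\V_i$, increases by $1/D$. We write $N_i$ for the point process of spikes of $i$, $P_t$ for the semigroup, and $\|\cdot\|$ for the total variation distance.

In the \textbf{range $R$ network} on $\Z^d$, or on the torus $\mathbb T_n=(\Z/n\Z)^d$, two sites are neighbors if $0<|i-j|_\infty\le R$. Thus $D=(2R+1)^d-1$. The rates are bounded, so $X_i(t)$ depends on finitely many neurons, which are determined by the noise. Hence the system on $\Z^d$ is well defined and Feller, and at fixed times it is the limit of the systems on tori. Let $\tau_n$ be the hitting time of the null state on $\mathbb T_n$.

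Suppose that $\phi(0)=0$ and $\lambda<\gamma$. By concavity $\E\sum_i\phi(X_i(t))\le n^de^{-(\gamma-\lambda)t}$, so $\E\tau_n=O(\log n)$ for every $R$. Our main theorem describes the other side of this threshold. The number $p_*>0$ in it is the mean-field spiking rate, defined in \eqref{eq:pstar}.

\begin{theorem}\label{thm:main}
Assume {\rm(A)}, $\phi(0)=0$ and $\lambda>\gamma$, and let $d\ge1$. There is $R_0$ such that, for each fixed $R\ge R_0$, the following holds for some $c,C>0$.
\begin{enumerate}[(i)]
\item The system on $\Z^d$ has a translation invariant stationary measure $\mu$ such that
\[|P_tf(x)-\mu(f)|\le C_fe^{-ct}\]
for every bounded cylinder function $f$ and every $x$ whose coordinates are all at least $1$. The rate $\rho=\mu(\phi(x_0))$ is positive, and it tends to $p_*$ as $R\to\infty$.
\item Start the system on $\mathbb T_n$ with all potentials at least $1$. Then $e^{cn^d}\le\E\tau_n\le e^{Cn^d}$ for large $n$, and $\tau_n/\E\tau_n$ converges in distribution to an exponential variable of mean $1$.
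\item With the same initial states, let $s_n\ge0$ and $W_n\to\infty$ satisfy $(s_n+W_n)/\E\tau_n\to0$. For every bounded cylinder function $f$ and every site $i$, in probability,
\[\frac1{W_n}\int_{s_n}^{s_n+W_n}f(X(t))\,dt\to\mu(f),\qquad \frac{N_i([s_n,s_n+W_n])}{W_n}\to\rho .\]
\item There are probability measures $\nu_n$ such that, uniformly over all initial states $x$ on $\mathbb T_n$ and all $t\ge Cn^d$,
\[\big\|P_t(x,\cdot)-\P_x(\tau_n\le t)\,\delta_0-\P_x(\tau_n>t)\,\nu_n\big\|\underset{n\to\infty}{\longrightarrow}0 .\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:spont}
Assume {\rm(A)} and $\phi(0)>0$. There are $D_0,c,C>0$, depending only on $\phi$ and $\gamma$, such that on every finite connected $D$-regular graph with $D\ge D_0$,
\[\sup_{x,y}\|P_t(x,\cdot)-P_t(y,\cdot)\|\le C|V|^2e^{-ct}.\]
If $2d\ge D_0$, the nearest-neighbor system on $\Z^d$ has a unique stationary measure. Expectations of bounded cylinder functions converge to it exponentially fast, uniformly in the initial state.
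\end{theorem}

From now on either $\phi(0)>0$, or $\phi(0)=0$ and $\lambda>\gamma$. We put $\delta(a,b)=|a-b|\wedge1$. The constants $c,C$ may change from line to line, and $C_T$ may also depend on a time horizon $T$. In Sections \ref{sec:aux} and \ref{sec:contr} the graph is finite and no constant depends on it. There $o(1)$ refers to $D\to\infty$. It is uniform in the graph, the initial state, the test function and the times in $[0,T]$, when $T$ and the quantities $m$ and $K$ introduced below are fixed.

\section{The auxiliary mean-field process}\label{sec:aux}

\subsection{Two copies of one neuron}

Let $y,y'$ be two copies of a neuron which have the same noise and receive the same input. Let $H(t)$ be the total input received up to time $t$. A spike of exactly one copy is called \textbf{solo}. Solo spikes occur at rate $\Delta=|\phi(y')-\phi(y)|$, a distance also used in \cite{fl}. Joint spikes occur at rate $z=\phi(y)\wedge\phi(y')$.

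By concavity, input never increases $\Delta$. A solo spike replaces $\Delta$ by at most $z$, while a joint spike or a leak replaces it by $0$. The drift of $\Delta$ is therefore at most $\Delta(z-\Delta)-z\Delta-\gamma\Delta\le-\gamma\Delta$. So, for any non-anticipating input,
\begin{equation}\label{eq:solo}
\E[\Delta(t)\mid\mathcal F_s]\le\Delta(s)e^{-\gamma(t-s)}.
\end{equation}

A \textbf{perturbation of size $\delta$ at time $s$} is one of two operations. It is either an extra input $\delta=1/D$ at time $s$, or, with $s=0$, the replacement of the initial potential $a$ by $b$, in which case $\delta=\delta(a,b)$. Let $y'$ be a perturbation of $y$.

Fix $t>s$, add a ring at $t$, and condition on the list $\zeta$ of ring and leak times in $[0,t)$. Let $N$ be the number of rings in $[0,t]$. A \textbf{pattern} $\sigma$ specifies which copies spike at each of these rings, the last ring being solo. We set $\sg(\sigma)=1$ if it is $y'$ that spikes at $t$, and $\sg(\sigma)=-1$ otherwise. There are at most $4^N$ patterns. For deterministic $H$, let $\pi_\sigma(H)$ be the conditional probability of $\sigma$. The \textbf{response} to the perturbation is
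\begin{equation}\label{eq:resp}
\mathcal R_H(t):=\E[\phi(y'(t))-\phi(y(t))]=\E\sum_\sigma\sg(\sigma)\pi_\sigma(H).
\end{equation}

\begin{lemma}\label{lem:pattern}
We have $\pi_\sigma(H)\le C\delta$ and $|\pi_\sigma(H)-\pi_\sigma(H')|\le CN\delta\sup_{[0,t]}|H-H'|$. Consequently $|\mathcal R_H(t)-\mathcal R_{H'}(t)|\le\delta e^{C(1+t)}\sup_{[0,t]}|H-H'|$.
\end{lemma}

\begin{proof}
The number $\pi_\sigma(H)$ is a product of $N$ factors in $[0,1]$, each a Lipschitz function of increments of $H$. Consider the first solo ring. If the two potentials are equal there, the corresponding factor vanishes. Otherwise they differ exactly by the perturbation, and the factor is $(\phi(u+b)-\phi(u+a))^\pm$, where $\delta(a,b)=\delta$ and $u$ is an increment of $H$. Since $\phi$ and $\phi'$ are bounded and Lipschitz, this factor and its Lipschitz constant in $u$ are both at most $C\delta$.
\end{proof}

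The next lemma is the source of all the contraction in this paper.

\begin{lemma}\label{lem:damp}
For every $m_0>0$ there is $\theta_0<1$ with the following property. Let $y(0)=0$ and $y'(0)=x$, and let the input be deterministic, with a density at least $m_0$. Then $v(t)=\E[\phi(y'(t))-\phi(y(t))]$ satisfies
\[\int_0^\infty|v(t)|\,dt\le\theta_0\frac{\phi(x)}{\psi(x)}.\]
\end{lemma}

\begin{proof}
Before the first spike or leak, the rates are $z_t=\phi(H(t))$ and $\Delta_t=\phi(x+H(t))-z_t$. The function $\Delta_t$ is non-increasing, and we may assume $\Delta_0>0$. Put
\[S_t=e^{-\int_0^t(z_u+\Delta_u)du},\qquad f_1(t)=\Delta_tS_t,\qquad f_2(t)=\int_0^tz_uf_1(u)\,du .\]
Solo spikes alternate between the copies, starting with $y'$. Hence the difference of the two spike counts is $0$ or $1$, and it stays $0$ unless the first event is a solo spike. This gives $\int v\le\int e^{-\gamma t}f_1$. Decomposing at the first event and using \eqref{eq:solo} gives $v(t)\ge e^{-\gamma t}(f_1(t)-f_2(t))$. Define
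\[\Sigma=\frac{\Delta_0}{\gamma+\Delta_0}-\int_0^\infty e^{-\gamma t}f_1\,dt,\qquad \Sigma'=\int_0^\infty e^{-\gamma t}(f_2-f_1)^+dt .\]
Then $\int|v|\le\Delta_0/(\gamma+\Delta_0)-\Sigma+2\Sigma'$. Since $\int e^{-\gamma t}S_t(\gamma+z_t+\Delta_t)\,dt=1$, we also have
\begin{equation}\label{eq:slack}
(\gamma+\Delta_0)\Sigma=\int_0^\infty e^{-\gamma t}S_t\big[\gamma(\Delta_0-\Delta_t)+\Delta_0z_t\big]dt .
\end{equation}

We claim that $2\Sigma'\le\frac{25}{27}\Sigma$. Suppose $\Sigma'>0$. As $f_1$ decreases and $f_2$ increases, there is a first time $t_*$ at which they meet, with common value $f_*>0$. After $t_*$ we have $f_2(t)\le f_*+\int_{t_*}^tf_1$. Since $\gamma\ge1$, this yields
\[\Sigma'\le f_*e^{-\gamma t_*}/\gamma .\]
Let $\ell=\Delta_0/\Delta_{t_*}\ge1$, and note that $z_t+\Delta_t\le1$. For $t\ge t_*$ we have $S_t(\Delta_0-\Delta_t)\ge(\ell-1)f_*e^{-(t-t_*)}$. For $t\le t_*$ we have $f_2'(t)\le\Delta_0S_t\le\ell f_*e^{t_*-t}$, and therefore
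\[e^{\gamma(t_*-t)}\ge1+\gamma(e^{t_*-t}-1)\ge1+\gamma\,\frac{f_*-f_2(t)}{\ell f_*}.\]
In \eqref{eq:slack} we keep the first term for $t\ge t_*$. For $t\le t_*$ we keep the second, which is at least $e^{-\gamma t}f_2'(t)$. We obtain
\[(\gamma+1)\Sigma\ge f_*e^{-\gamma t_*}\Big[\frac\gamma{\gamma+1}(\ell-1)+1+\frac\gamma{2\ell}\Big].\]
For $\gamma\ge4$ the bracket is at least $\frac15+\frac45\ell+\frac2\ell\ge\frac15+2\sqrt{8/5}>2.7$, and $2(\gamma+1)/\gamma\le2.5$. The claim follows.

Finally, \eqref{eq:slack} gives $\Sigma\ge\frac{\Delta_0}{\gamma+\Delta_0}\int e^{-(\gamma+1)t}\phi(m_0t)\,dt$. As $\Delta_0/(\gamma+\Delta_0)\le\phi(x)/\psi(x)$, the lemma is proven.
\end{proof}

\subsection{The mean-field network}

A neuron receiving input at constant rate $p>0$ has invariant density $g_p(x)\propto\exp(-p^{-1}\int_0^x\psi)$. The map $p\mapsto\int\phi g_p$ is continuous and bounded by $1$. As $p\to0$ it tends to $\phi(0)$, and it is equivalent to $\lambda p/\gamma$ if $\phi(0)=0$. So there is $p_*\in(0,1]$ with
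\begin{equation}\label{eq:pstar}
p_*=\int\phi\, g,\qquad g:=g_{p_*}.
\end{equation}

We now derive a Volterra formula, of the kind used in \cite{ctv}. For a continuous input rate $I$, let $U(s,x)=\E[\phi(y(t))\mid y(s)=x]$. Conditioning on the rings shows that $U$ is $C^2$ in $x$, with derivatives bounded for bounded $t-s$. Since $p_*g'=-\psi g$,
\[\chi^I(t,s):=\int g\,\partial_xU(s,x)\,dx=\frac1{p_*}\int\psi g\,\big(U(s,x)-U(s,0)\big)dx .\]
By \eqref{eq:solo}, $|\chi^I(t,s)|\le\lambda e^{-\gamma(t-s)}$. If $I\ge m_0$ after time $s$, Lemma \ref{lem:damp} and \eqref{eq:pstar} give
\begin{equation}\label{eq:gain}
\int_s^\infty|\chi^I(t,s)|\,dt\le\theta_0 .
\end{equation}
The backward equation is $-\partial_sU=I(s)\partial_xU+\psi(x)(U(s,0)-U(s,x))$, and we integrate it against $g$. For a neuron with law $g$ at time $s_1$ this gives
\begin{equation}\label{eq:volt}
\E\phi(y(t))-p_*=\int_{s_1}^t\chi^I(t,s)\,(I(s)-p_*)\,ds .
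\end{equation}
Taking $I$ constant shows in particular that $p_*$ is the only positive solution of \eqref{eq:pstar}.

The \textbf{mean-field network} started from $x$ consists of independent neurons $\bar X_j$, with $\bar X_j(0)=x_j$, which receive input at rate
\[I_j=(Jp)_j,\qquad p_j(t)=\E\phi(\bar X_j(t)).\]
It exists and is unique by Picard iteration. Put $\bar H_j(t)=\int_0^tI_j$. Let $D^{-1}\chi_j(t,s)$ be the response of $\bar X_j$ to an extra input $1/D$ at time $s$.

Fix a non-decreasing function $m:(0,\infty)\to(0,1]$. We say that $x$ is \textbf{$r$-active at $i$} if $I_j(t)\ge m(t)$ for all $t>0$ and all $j$ with $\dist(i,j)\le r$.

\begin{lemma}\label{lem:mf}
There are $\alpha\in(0,\gamma/2)$, $\kappa\in(0,1]$, $\theta<1$, $s_0$, $C$ and a kernel $0\le\bar\chi(t,s)\le\lambda e^{-\gamma(t-s)}$, depending only on $\phi,\gamma,m$, such that
\[e^\kappa\int_s^\infty e^{\alpha(t-s)}\bar\chi(t,s)\,dt\le\theta\qquad(s\ge s_0)\]
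and the following holds. For every $T\ge1$ there is $r_1=r_1(T)\ge1$ such that, if $x$ is $r_1$-active at $j$, then
\[\int_1^Te^{\alpha t}|p_j(t)-p_*|\,dt\le C,\qquad |\chi_j(t,s)|\le\bar\chi(t,s)+o(1)\quad(0\le s<t\le T).\]
\end{lemma}

\begin{proof}
Take $m_0=m(1)\wedge p_*$. By \eqref{eq:gain} and the pointwise bound on $\chi^I$, there are $\alpha>0$ and $\theta_1<1$ such that $\int_s^\infty e^{\alpha(t-s)}|\chi^I(t,s)|\,dt\le\theta_1$ whenever $I\ge m_0$ after time $s$. Choose $\kappa$ and $\theta$ with $e^\kappa\theta_1<\theta<1$.

Let $u_l=\int_1^Te^{\alpha t}|p_l-p_*|\,dt$. Changing the law of $\bar X_l(1)$ to $g$ changes $p_l(t)$ by at most $e^{-\gamma(t-1)}$. Hence \eqref{eq:volt} gives $u_l\le C+\theta_1(Ju)_l$ whenever $I_l\ge m$. We iterate this inequality and use $u_l\le Te^{\alpha T}$. If $r_1$ is large, we get $u_l\le C$ for $j$ and its neighbors. So $\int_1^Te^{\alpha t}|I_j-p_*|\,dt\le C$ as well.

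Now compare $\bar X_j$ with the stationary neuron of input $p_*$. The response of the latter, multiplied by $D$, is $\chi^{p_*}(t,s)+o(1)$. For $s\ge4$, restart both neurons at their first leak in $[s-\sqrt s,s]$, if there is one, and apply Lemma \ref{lem:pattern}. The two rescaled responses differ by at most
\[\varepsilon(s,t-s)=2\lambda e^{-\gamma\sqrt s}+e^{C(1+\sqrt s+t-s)}e^{-\alpha(s-\sqrt s)} .\]
Let $\bar\chi$ be the minimum of $\lambda e^{-\gamma(t-s)}$ and $|\chi^{p_*}|+\varepsilon$, with $\varepsilon=\infty$ for $s<4$. For fixed $u$ we have $\varepsilon(s,u)\to0$ as $s\to\infty$, so dominated convergence provides $s_0$.
\end{proof}

We need a law of large numbers for slightly modified networks. A \textbf{stimulus} $(A,s)$, where $A$ is contained in some $\V_k$, gives an extra input $1/D$ to each neuron of $A$ at time $s$.

\begin{lemma}\label{lem:lln}
Modify the network started from $x$ by at most $K$ stimuli and at most $K$ exceptional neurons. An exceptional neuron may spike at up to $K$ prescribed times, and at its rings according to any non-anticipating rule. Then the total input $H_j$ of every neuron satisfies $\E\sup_{[0,T]}|H_j-\bar H_j|=o(1)$. If $j$ is not exceptional, then $\E\phi(X_j(t))=p_j(t)+o(1)$. If moreover $I_j\ge m$, then
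\begin{equation}\label{eq:nondeg}
\E\int_0^T\Big(1\wedge\frac1{D\phi(X_j(t))}\Big)dt=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Give $X_j$ and $\bar X_j$ the same noise for each ordinary $j$, and let $e(t)=\max_j\E\sup_{[0,t]}|H_j-\bar H_j|$. Until their first solo spike, the two potentials differ by at most $2\sup|H_j-\bar H_j|$. So the mean number of their solo spikes before time $t$ is at most $C_T\int_0^te$.

By independence, the average over $\V_j$ of the mean-field spike counts is within $C_TD^{-1/2}$ of $\bar H_j$, in expected supremum norm. The modifications contribute $o(1)$. Thus $e(t)\le C_T\int_0^te+o(1)$. Gronwall's lemma gives $e(T)=o(1)$, and then $\E\,\delta(X_j(t),\bar X_j(t))=o(1)$.

For \eqref{eq:nondeg}, fix a small $\varepsilon>0$. For $t\ge2\varepsilon$ we have $\bar X_j(t)\ge\varepsilon m(\varepsilon)$, unless $j$ rings or leaks in $[t-\varepsilon,t]$. Let $D\to\infty$ and then $\varepsilon\to0$.
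\end{proof}

\section{The contraction estimate}\label{sec:contr}

This section proves the following statement, which makes no assumption on the geometry of $G$.

\begin{proposition}\label{prop:contr}
Let $x,x'$ differ only at $i$, and put $w_j=e^{\kappa\dist(i,j)}$. For every $T\ge1$ there is a coupling of $P_T(x,\cdot)$ and $P_T(x',\cdot)$ such that
\[\E\sum_jw_j\,\delta(X_j,X'_j)\le\beta\,\delta(x_i,x'_i),\]
with $\beta=C_T$. There is also $r=r(T)$ such that, if $x$ is $r$-active at $i$, one can take $\beta=Ce^{-\alpha T}+o(1)$, where $C$ does not depend on $T$.
\end{proposition}

\subsection{Preliminary results}

The first lemma is a form of the Hellinger bound, see \cite[Chapter V]{js}.

\begin{lemma}\label{lem:hell}
Let $P,P'$ be laws on $[0,T]$ of a point process with finitely many types $e$, with bounded intensities $a_e,a'_e$ which are functions of the past. Put $h_t=\frac12\int_0^t\sum_e(\sqrt{a_e}-\sqrt{a'_e})^2$. Then $\|P-P'\|^2\le E h_T+E'h_T$.
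\end{lemma}

\begin{proof}
Let $Q$ have intensities $\sqrt{a_ea'_e}$. On the history up to time $t$, the likelihood formula gives $\sqrt{dP_t\,dP'_t}=e^{-h_t}dQ_t$. Hence
\[1-\int\sqrt{dP\,dP'}=\int_0^T\!\!\int\dot h_t\sqrt{dP_t\,dP'_t}\;dt\le\tfrac12(Eh_T+E'h_T).\]
The left side is at least $\frac12\|P-P'\|^2$.
\end{proof}

We use this together with two elementary bounds:
\begin{gather}
|EZ-E'Z|^2\le2\|P-P'\|\,(EZ^2+E'Z^2),\label{eq:cs}\\
(\sqrt a-\sqrt{a'})^2\le|a-a'|\,\big(1\wedge|a-a'|/a\big).\label{eq:sqrt}
\end{gather}

Fix $x$, $T$ and a function $f$ such that $|f(y)-f(y')|\le\sum_jw_j\delta(y_j,y'_j)$. A \textbf{scenario} $S$ of order $K$ consists of at most $K$ stimuli and at most $K$ \textbf{removed} neurons, which never spike. The \textbf{history} is the list of spikes and leaks in $[0,T]$. The \textbf{recorded state} is the state at time $T$ computed from $x$ and the history alone, with the value $0$ at removed neurons. Let $F$ be the value of $f$ at the recorded state, and let $\Phi(S)$ be its expectation.

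Stimuli and perturbations therefore act on $\Phi$ only through the spikes that they cause or prevent. Erasing a spike $(j,t)$ from the history changes $F$ by at most $Cw_j$. It affects only those coordinates in $\{j\}\cup\V_j$ which have no leak in $(t,T]$.

\begin{lemma}\label{lem:crude}
Run two networks with the same noise and the same scenario. One neuron may in addition have common prescribed spikes, or may not transmit its spikes. Let $Z$ be the sum of $w_j$ over all solo spikes $(j,t)$ with $t\le T$. If the networks differ only by a stimulus contained in $\V_k$, then $\E Z^2\le C_Tw_k^2$. If they differ only by a perturbation of size $\delta$ of the initial potential of $k$, then $\E Z\le C_T\delta w_k$. The same holds with $w\equiv1$.
\end{lemma}

\begin{proof}
Let $n_j(t)$ count the solo spikes of $j$. Their rate is at most $C(n_j+(Jn)_j+e_j)$, where $e_j=D^{-1}\mathbf 1_{j\in\V_k}$ in the first case and $e_j=\delta\mathbf 1_{j=k}$ in the second. Neighboring weights have ratio at most $e^\kappa$. So in the first case the drift of $(w_k+Z)^2$ is at most $C(w_k+Z)^2$, and in the second the drift of $Z$ is at most $C(\delta w_k+Z)$. Apply Gronwall's lemma.
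\end{proof}

\subsection{Removing one neuron}

\begin{lemma}\label{lem:cavity}
Let $S$ have order $K$. Let $k$ be a neuron which is not removed, and suppose that $x$ is $1$-active at $k$. Let $S'$ be $S$ with $k$ removed, and put
\[\Psi_k(t)=\Phi(S'+(\V_k,t))-\Phi(S').\]
A perturbation of $k$ of size $\delta$ at time $s$ changes $\Phi(S)$ by
\[\int_s^T\mathcal R_{\bar H_k}(t)\,\Psi_k(t)\,dt,\]
up to an error at most $\delta w_k\big(Ce^{-\gamma(T-s)/2}+o(1)\big)$. Here $C$ depends neither on $T$ nor on $K$.
\end{lemma}

\begin{proof}
\emph{Step 1: one solo spike at a time.} Keep a perturbed and an unperturbed copy of $k$, both fed by the network. For $l\ge0$, consider the hybrid network which transmits and records the spikes of the perturbed copy at the first $l$ rings of $k$, and those of the unperturbed copy afterwards. Two consecutive hybrids agree unless the ring which separates them is solo. We sum their differences, and write the sum over Poisson rings as an integral. The change of $\Phi(S)$ is
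\begin{equation}\label{eq:hybrid}
\int_s^T\E\sum_\sigma\sg(\sigma)\,(E^+-E^-)\big[\pi_\sigma(H_k)F\big]\,dt .
\end{equation}
The outer expectation is over $\zeta$, as in \eqref{eq:resp}. The laws $P^\pm$ depend on $(t,\zeta,\sigma)$ and are defined as follows. Before $t$, neuron $k$ emits the spikes that $\sigma$ prescribes for the perturbed copy. At time $t$ it emits a spike under $P^+$ and none under $P^-$. After $t$ it behaves as the unperturbed copy, whose last reset is determined by $\zeta$ and $\sigma$. In \eqref{eq:hybrid} we used that likelihoods factor along time: the joint law of the pattern and of the rest of the history up to $t$ is $\pi_\sigma(H_k)$ times the law of the network with prescribed spikes.

Under $P^+$, we now erase the spike $(k,t)$ from the history and treat it as the stimulus $(\V_k,t)$. Given the past at time $t$, this changes the mean of $F$ by at most $Cw_ke^{-\gamma(T-t)}$. Moreover $\E\sum_\sigma E^-\pi_\sigma(H_k)$ is the mean rate of solo spikes at time $t$, which is at most $C\delta e^{-\gamma(t-s)}$ by \eqref{eq:solo}. The total cost in \eqref{eq:hybrid} is thus at most $C\delta w_ke^{-\gamma(T-s)/2}$.

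It remains to prove, for each fixed number $N$ of rings and uniformly in $(t,\zeta,\sigma)$, that
\begin{equation}\label{eq:goal}
(E^+-E^-)\big[\pi_\sigma(H_k)F\big]=\pi_\sigma(\bar H_k)\Psi_k(t)+\delta w_k\,o(1).
\end{equation}
Indeed, both main terms are at most $C_T\delta w_k$ in absolute value by Lemmas \ref{lem:pattern} and \ref{lem:crude}, and $\E4^N\le C_T$. So \eqref{eq:goal} can be summed, and \eqref{eq:resp} gives the result.

Below, $n_*$ denotes the number of times at which $k$ spikes, in either network. It is at most $N$ plus a Poisson variable. All the networks which appear are covered by Lemma \ref{lem:lln}.

\emph{Step 2: erasing the record of $k$.} Let $\hat F$ be computed as $F$, but with all spikes of $k$ erased and with $0$ at coordinate $k$. Then $|F-\hat F|\le Cw_k(1+n_*)$. As functions of the history, the intensities under $P^+$ and $P^-$ differ only at the neurons of $\V_k$, and there by at most $\lambda/D$. By Lemma \ref{lem:hell}, \eqref{eq:sqrt} and \eqref{eq:nondeg}, $\|P^+-P^-\|=o(1)$. By \eqref{eq:cs} and $\pi_\sigma\le C\delta$, we may replace $F$ by $\hat F$ in \eqref{eq:goal}.

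\emph{Step 3: freezing the input of $k$.} Let $Q$ be the coupling of $P^+$ and $P^-$ by common noise, and let $Y$ be the difference of the two values of $\hat F$. The two networks agree before $t$, so the quantity to be estimated is $Q[\pi_\sigma(H_k)Y]$. Lemma \ref{lem:crude} gives $Q[Y^2]\le C_Tw_k^2$. By Lemmas \ref{lem:pattern} and \ref{lem:lln}, $\pi_\sigma(H_k)-\pi_\sigma(\bar H_k)$ has $L^2$ norm $\delta\,o(1)$. We are left with $\pi_\sigma(\bar H_k)Q[Y]$.

\emph{Step 4: disconnecting $k$.} Let $Q'$ be the same coupling, except that the spikes of $k$ are not transmitted. The stimulus at time $t$ is kept. Then $Q'[Y]=\Psi_k(t)$ and $Q'[Y^2]\le C_Tw_k^2$. By \eqref{eq:cs}, it suffices to show that $\|Q-Q'\|=o(1)$.

We regard $Q$ and $Q'$ as laws of a point process whose types, at each neuron, are leak, joint spike, and solo spike of either network. Given the history, the intensities differ only at neurons $j\in\V_k$, whose two potentials are shifted by at most $n_*/D$. The rate of joint spikes of $j$ therefore changes by at most $\lambda n_*/D$. By \eqref{eq:sqrt}, \eqref{eq:nondeg} and the Cauchy--Schwarz inequality, these rates contribute $o(1)$ to the mean of $h_T$ under both laws.

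Let $Z$ be the total number of solo spikes. Suppose that neither $j$ nor $k$ has had a solo spike. Then the two potentials of $j$ are shifted by the same amount, and they differ by at most $(1+Z)/D$. As $\phi''$ is bounded, the solo rates of $j$ change by at most $Cn_*(1+Z)/D^2$. In all other cases they change by at most $Cn_*/D$. Summing over $j\in\V_k$, the contribution of solo rates to $h_T$ is at most
\[C_T\,n_*\Big(\frac{1+Z}D+\mathbf 1\{k\text{ has a solo spike}\}\Big).\]
The two potentials of $k$ agree at time $t$, so $k$ has a solo spike with probability at most $C_T\E(1+Z)/D$. By Lemma \ref{lem:crude}, the last display has mean $o(1)$ under both laws. Lemma \ref{lem:hell} concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contr}]
Under the coupling by common noise, $\sum_jw_j\delta(X_j,X'_j)\le\delta(x_i,x'_i)+CZ$. So the first assertion follows from Lemma \ref{lem:crude}.

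For the second, define $\Gamma_0=C_T$ and
\[\Gamma_{l+1}(s)=e^\kappa\int_s^T\bar\chi(t,s)\Gamma_l(t)\,dt+Ce^{-\gamma(T-s)/2}.\]
We claim that, for every $l$ and $K$, if $x$ is $(r_1+l)$-active at $k$, then
\begin{equation}\label{eq:ind}
|\Phi(S+(A,s))-\Phi(S)|\le w_k\big(\Gamma_l(s)+o(1)\big)
\end{equation}
for all $S$ of order $K$ and all $A\subset\V_k$. For $l=0$ this is Lemma \ref{lem:crude}. To pass from $l$ to $l+1$, add the neurons $j\in A$ to the stimulus one at a time. Each addition is a perturbation of size $1/D$ in a scenario of order $K+1$, and it has no effect if $j$ is removed. Otherwise we apply Lemma \ref{lem:cavity}, and bound $\chi_j$ by Lemma \ref{lem:mf} and $\Psi_j$ by the induction hypothesis. There are at most $D$ terms and $w_j\le e^\kappa w_k$, which proves the claim.

Since $\bar\chi$ is bounded, $\Gamma_l$ converges uniformly on $[0,T]$ to the solution $\Gamma$ of the corresponding Volterra equation. The function $u(s)=e^{\alpha(T-s)}\Gamma(s)$ satisfies
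\[u(s)\le C+e^\kappa\int_s^Te^{\alpha(t-s)}\bar\chi(t,s)u(t)\,dt .\]
Hence $u\le C/(1-\theta)$ on $[s_0,T]$. Gronwall's lemma on $[0,s_0]$ then bounds $u$ by a constant which does not depend on $T$. Fix $l$ such that $\Gamma_l(s)\le Ce^{-\alpha(T-s)}$ on $[0,T]$, and put $r=r_1+l$.

Write $\delta=\delta(x_i,x'_i)$. For the system started from $x'$, computing the recorded state from $x$ instead of $x'$ changes the mean of $F$ by at most $\delta e^{-\gamma T}$. What remains is a perturbation of $i$ at time $0$, whose response is at most $C\delta e^{-\gamma t}$ in absolute value. Lemma \ref{lem:cavity} and \eqref{eq:ind} give
\[|P_Tf(x')-P_Tf(x)|\le\delta\big(Ce^{-\alpha T}+o(1)\big),\]
uniformly in $f$. The coupling is provided by Kantorovich--Rubinstein duality.
\end{proof}

\section{Exponential estimates}\label{sec:exp}

We now work with the range $R$ network on $\mathbb T_n$, with $\phi(0)=0$ and $\lambda>\gamma$. Proposition \ref{prop:contr} contracts only in active regions, so we must show that a discrepancy rarely meets an inactive one. We use a block construction, see \cite{durrett95}. Constants may depend on $d$, but not on $R$ or $n$. We take $R$ large, and then $n$ large.

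\subsection{Blocks}

Choose a product grid in $\mathbb T_n$ whose spacings lie between $R/10$ and $R/4$. Its points are called \textbf{blocks}, and there are $M\asymp n^d/D$ of them. A product of cycles is Hamiltonian, so we can arrange the blocks in a cycle along which consecutive blocks are adjacent in the grid. We write $z\approx z'$ if $z$ and $z'$ are at most two steps apart on this cycle. In that case $|z-z'|_\infty\le R/2$.

Write $\lambda/\gamma=1+3\eta$, and fix an integer $L\ge2$ such that $(1+\eta)\cos^d(\pi/2L)>1$. Put
\[h_z(j)=\mathbf 1_{|j-z|_\infty\le LR}\prod_{l=1}^d\cos\frac{\pi(j_l-z_l)}{2LR},\qquad a=\frac\phi\psi,\qquad A_z(x)=\frac1D\sum_jh_z(j)\,a(x_j).\]
A block $z$ is \textbf{alive} in $x$ if $A_z(x)\ge\varepsilon_0/2$, where $\varepsilon_0>0$ is a small constant. This property is increasing in $x$, and all blocks are alive if all potentials are at least $1$. A block $z$ is an \textbf{error} of a transition $x\to y$ if $z$ is not alive in $y$, although some $z'\approx z$ is alive in $x$.

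\begin{lemma}\label{lem:block}
One can choose $\varepsilon_0$, a function $m$ and a time $T_1\ge1$ such that the following holds.
\begin{enumerate}[(a)]
\item For every $r$, if all blocks $z$ with $|z-i|_\infty\le(r+1)R$ are alive in $x$, then $x$ is $r$-active at $i$.
\item For $T\ge T_1$ there is $c_T>0$ such that, for all $x$, all $t\in[T,2T]$ and every set $S$ of blocks, the elements of $S$ are all errors of $x\to X(t)$ with probability at most $e^{-c_TD|S|}$.
\item For every $u$ there is $c(R,u)>0$ such that, from any $x\ne0$, the state $X(1)$ has $u$ consecutive alive blocks with probability at least $c(R,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the set of sites at $\ell^\infty$ distance at most $LR+R/2$ from $z$, and let $q_B=D^{-1}\sum_{l\in B}\phi(x_l)$. The addition formula for the cosine gives $(1+\eta)Jh_z\ge h_z$, and clearly $Jh_z\ge c$ on $B$. Next, $a'(0)=1+3\eta$ and $a(y)\ge c(y\wedge1)$, so that
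\[D\big(a(y+1/D)-a(y)\big)\ge\big(1+2\eta-Ca(y)\big)^+ .\]
Resets lower $a(x_j)$ at mean rate $\psi a=\phi$. We keep only the inputs coming from $B$, whose rate at any site is at most $q_B$. By the symmetry of $J$, the drift of $A_z$ is at least
\[\frac1D\sum_{l\in B}\phi(x_l)\big[(1+2\eta)Jh_z-h_z\big](l)-Cq_BA_z\ge q_B(c-CA_z).\]
Also $A_{z'}\le q_B/\gamma$ for $z'\approx z$. For small $\varepsilon_0$ we conclude that
\begin{equation}\label{eq:drift}
\text{the drift of }A_z\text{ is at least }c\max_{z'\approx z}A_{z'}\quad\text{whenever }A_z\le\varepsilon_0 .
\end{equation}

(a) The same computation applies to $\E A_z(\bar X(t))$, with $p_l$ in place of $\phi(x_l)$. If $z$ is alive in $x$, this quantity therefore stays at least $\varepsilon_0/2$. Considering the event that $j$ has no ring or leak in $[(t-1)^+,t]$, we get $p_j(t)\ge c\int_{(t-1)^+}^tI_j$. Iterating $4L$ times gives
\[I_j(t)\ge c\,(t\wedge1)^{4L}\inf_s\,(J^{4L+1}p(s))_j .\]
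If $|j-z|_\infty\le R$, then $J^{4L+1}(j,\cdot)\ge c/D$ on the support of $h_z$. So $m(t)=c(t\wedge1)^{4L}$ is suitable.

(b) Let $\mathcal M_z$ be the martingale part of $A_z(X(t))$, and suppose that $|\mathcal M_{z'}|\le\varepsilon_0/16$ on $[0,2T]$ for all $z'\approx z$. By \eqref{eq:drift}, if $z'$ is initially alive, then $A_{z'}$ stays at least $3\varepsilon_0/8$. If $A_z$ exceeds $\varepsilon_0$ at some time, it stays at least $7\varepsilon_0/8$ afterwards. If it does not, its drift is at least $c\varepsilon_0$ throughout. For large $T_1$, the block $z$ is alive at time $t$ in both cases.

So an error at $z$ forces a deviation of one of five martingales. Each $\mathcal M_z$ has jumps of size at most $C/D$. These occur at total rate at most $CD$, and are caused by the neurons within $\ell^\infty$ distance $(L+1)R$ of $z$. Among any deviating martingales we can select a fixed proportion which have no common jumps. For these we multiply the exponential supermartingales $\exp(\pm\vartheta D\mathcal M_z(t)-C\vartheta^2Dt)$, each stopped at its deviation, with $\vartheta$ small depending on $T$. A union bound over the choices of martingales and signs gives $C^{|S|}e^{-c_TD|S|}$, and we decrease $c_T$.

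(c) Take a neuron with positive potential and $u$ consecutive blocks starting near it. Take a walk from this neuron which visits all sites within $\ell^\infty$ distance $R/4$ of these blocks, with length bounded in terms of $R$ and $u$. With probability at least $c(R,u)$, during $[0,1]$ the neurons of the walk do not leak, and ring exactly in the order of the walk, with marks below $\phi(1/D)$. All these rings are then spikes. The visited sites around each block form a clique of size at least $cD$. In this clique, the site whose last spike is $l$-th from the end has final potential at least $(l-1)/D$. So $A_z\ge c$, and $z$ is alive if $\varepsilon_0$ is small.
\end{proof}

We now fix this $m$, and then $T\ge T_1$ such that Proposition \ref{prop:contr} holds with $\beta=e^{-3}$ at active sites for large $D$. This also fixes $r$, $C_T\ge1$ and $c_T$.

\subsection{Oriented percolation}

Put $\varepsilon=e^{-c_TD/10}$ and $q=4\varepsilon^{1/4}$. Both tend to $0$ as $R\to\infty$. A random set of points $(z,l)$, $l\ge1$, again called errors, is \textbf{sparse} if it contains each given finite set $S$ with probability at most $\varepsilon^{|S|}$. A path $(z_l,l)$ with $z_{l+1}\approx z_l$ is \textbf{open} if none of its points, except possibly the first, is an error. A point is \textbf{wet} if it ends an open path starting at time $0$, and \textbf{dry} otherwise.

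\begin{lemma}\label{lem:perc}
For a sparse set of errors the following holds.
\begin{enumerate}[(a)]
\item The probability that no point is wet at time $l$ is at most $lq^M$.
\item Fix $u\le M/2$ consecutive blocks. With probability at least $1-2q^u-9Mq^M$, every wet point at a time $l\ge3M$ ends an open path starting from one of these blocks at time $0$.
\item Fix $l_0\ge0$ and blocks $z_0,\dots,z_{b-1}$. At least $k\ge1$ of the points $(z_j,l_0+j)$ are dry with probability at most $2^{b+1}(2q)^k+(l_0+b)q^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the contour argument of \cite[Section 10]{durrett84}, which needs no independence. Allow only the steps $\{e,e+1\}$ along the cycle, with $e\in\{-2,0,1\}$. After a shear, the points become diamonds tiling a cylinder. Consider the cluster reached by open paths from an arc, or from the whole cycle.

If this cluster is finite, its boundary as seen from above is a closed trail, of length $b'$ say. At least half of its edges have the cluster below them, and the diamond above such an edge is an error. The trail thus determines at least $b'/4$ errors. Hence a trail of length $b'$ through a given vertex occurs with probability at most $q^{b'}$. A trail which winds around the cylinder has length at least $2M$, so one occurs before time $l$ with probability at most $lq^M$. This proves (a).

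A non-winding trail around the cluster of an arc of $u$ blocks passes through a fixed vertex and has length at least $u$. So, with the probability stated in (b), there are three open paths on $[0,3M]$: one from the arc, one with steps in $\{1,2\}$, and one with steps in $\{-2,-1\}$. In any $M$ steps the last two cross each other, and every path crosses one of them. When two open paths cross, one can switch from either to the other by a step of size at most $2$. Using three periods of length $M$, the path from the arc can therefore be joined to any open path on $[0,3M]$. This proves (b).

For (c), apply the contour argument backward in time, with $e=0$. A dry point at time $l$ is either an error, which we count as a trail of length $4$, or has a backward cluster which does not reach time $1$. Outside the event that some trail winds, it thus has a trail of some length $b'$ whose errors lie at times in $(l-b',l]$. Select the latest dry point of our list, then the latest one at or before time $l-b'$, and so on. The selected trails have disjoint sets of errors and total length at least $k$. Summing over the selected times and over the lengths gives at most $2^b\sum_{B\ge k}(2q)^B$.
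\end{proof}

\subsection{Loss of memory}

A random state $X$ is \textbf{admissible on an event $\mathcal A$} if there are $l_0\le e^M$ and a sparse set of errors at times $1,\dots,l_0$ such that, on $\mathcal A$, every block which is wet at time $l_0$ is alive in $X$. Divide $[0,t]$ into $\lfloor t/T\rfloor$ equal steps. Lemmas \ref{lem:block}(b) and \ref{lem:perc}(b) give two examples.
\begin{enumerate}
\item[(E1)] If all blocks are initially alive, and $t=0$ or $T\le t\le e^M$, then $X(t)$ is admissible on the whole space.
\item[(E2)] If $u$ consecutive blocks are initially alive, and $3MT\le t\le e^M$, then $X(t)$ is admissible on an event of probability at least $1-2q^u-9Mq^M$.
\end{enumerate}

\begin{proposition}\label{prop:memory}
Let $X$ and $Y$ be admissible on $\mathcal A$. Suppose that $|f(x)-f(y)|\le\sum_kv_k\delta(x_k,y_k)$, where $0<v_k\le e^{\kappa\dist(k,l)/2}v_l$ for all $k,l$. Then, for $1\le b\le M$,
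\[\E\big[\,|P_{bT}f(X)-P_{bT}f(Y)|\,;\mathcal A\big]\le Ce^{-b}\sum_kv_k .\]
\end{proposition}

\begin{proof}
We use path coupling \cite{bubley}. A \emph{link} $\xi=(x,x',i)$ is a pair of states $x\le x'$ which differ exactly at $i$. We put $\delta(\xi)=\delta(x_i,x'_i)\ge1/D$. Any two states are joined by links $\xi_k$, one for each site $k$ at which they differ, by first raising coordinates and then lowering them. The lower state of each of these links dominates one of the two states.

Let $\beta(\xi)=e^{-3}$ if all blocks with $|z-i|_\infty\le(r+1)R$ are alive in $x$, and let $\beta(\xi)=C_T$ otherwise. Define a Markov chain on links as follows. From $\xi$, take the coupling $(\tilde X,\tilde X')$ of Proposition \ref{prop:contr}, and join $\tilde X$ to $\tilde X'$ by links $\xi_k$. The transition measure is
\[\E\sum_k\frac{e^{\kappa\dist(i,k)/2}\,\delta(\xi_k)}{\beta(\xi)\,\delta(\xi)}\,\mathbf 1\{\xi_k\in\cdot\}.\]
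With the new link we record the errors of both $x\to\tilde X$ and $x'\to\tilde X'$. The missing mass goes to a cemetery, where $\beta=0$ and there are no further errors or moves.

Write $\xi^0=\xi,\xi^1,\dots$ for this chain, $i_j$ for the site of $\xi^j$, and $\mathbf P,\mathbf E$ for its law. By induction on $b$,
\begin{equation}\label{eq:fk}
|P_{bT}f(x')-P_{bT}f(x)|\le v_i\,\delta(\xi)\,\mathbf E\prod_{j<b}\beta(\xi^j).
\end{equation}
By Proposition \ref{prop:contr}, each step satisfies $\mathbf E[e^{\kappa\dist(i_0,i_1)/2};\text{not killed}]\le1$.

Next we bound the probability that the errors of one step contain a non-empty set $S$. One of the two transitions must account for half of $S$. Separating the jumps longer than $u$ from the others, we get the bound
\[e^{-\kappa u/2}+CD^2(u+1)^de^{\kappa u/2}\,2^{|S|}e^{-c_TD|S|/2}.\]
With $u=c_TD|S|/(4\kappa)$, this is at most $\varepsilon^{|S|}$ for large $R$.

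Now join $X$ to $Y$ by links, and start the chain from the link at a given site $i$. Consider the event that its lower state dominates $X$; the other case is symmetric. Append the errors of the chain to those of $X$. By successive conditioning, the resulting set is sparse. Being alive is an increasing property. So, on $\mathcal A$, every block which is wet at time $l_0+j$ is alive in the lower state of $\xi^j$.

Let $B$ be the number of $j<b$ for which some block with $|z-i_j|_\infty\le(r+1)R$ is dry at time $l_0+j$. Put $K_1=3+\log C_T$. The product in \eqref{eq:fk} is at most $e^{-2b}$ if $B\le b/K_1$, and it is always at most $e^{K_1b}$.

The total displacement of the chain exceeds $2(K_1+1)b/\kappa$ with probability at most $e^{-(K_1+1)b}$. If it does not, there are at most $C_1^b$ ways to choose one block near each of $i_0,\dots,i_{b-1}$, where $C_1$ does not depend on $R$ or $n$. By Lemma \ref{lem:perc}(c), the probability that the displacement is small and $B>b/K_1$ is at most
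\[C_1^b\Big[2^{b+1}(2q)^{b/K_1}+(e^M+M)q^M\Big].\]
Since $b\le M$, this is at most $e^{-(K_1+1)b}$ for large $R$. The mean of the product is therefore at most $3e^{-b}$ in each of the two cases. Summing \eqref{eq:fk} over $i$ finishes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Constants may now depend on $R$. We write $P^n_t$ for the semigroup on $\mathbb T_n$, and $\mathbf 1$ for the state with all potentials equal to $1$. A bounded cylinder function satisfies the hypothesis of Proposition \ref{prop:memory} with $v_k=C_fe^{-\kappa\dist(0,k)/2}$, and then $\sum_kv_k$ is bounded in $n$. An indicator function satisfies it with $v_k=D$.

\subsection{The infinite system}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $x,y\ge\mathbf 1$ and $t,t'\ge(b+1)T$. Proposition \ref{prop:memory} and (E1) give $|P^n_tf(x)-P^n_{t'}f(y)|\le C_fe^{-b}$ for large $n$. Letting $n\to\infty$, the same bound holds on $\Z^d$. After its first leak, the potential of a neuron is at most $D^{-1}$ times the number of rings of its neighbors since its last leak. So the laws of $X(t)$ are tight, and they converge exponentially fast to a measure $\mu$ which does not depend on $x$. This measure is translation invariant, and it is stationary by the Feller property.

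To identify the limit of $\rho$, fix $T'\ge1$. At time $lT$, on a large torus, all blocks with $|z|_\infty\le(r_1(T')+1)R$ are alive with probability at least $1-C_{T'}q$, by Lemma \ref{lem:perc}(c). On this event we apply Lemmas \ref{lem:mf} and \ref{lem:lln} during the next $T'$ units of time. Letting $n\to\infty$ and then $l\to\infty$, we obtain
\[\limsup_{R\to\infty}|\rho-p_*|\le C/T',\]
with $C$ independent of $T'$. Thus $\rho\to p_*$, and $\rho>0$ after increasing $R_0$.
\end{proof}

\subsection{The time of extinction}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv) and (ii)]
If all blocks are initially alive, Lemma \ref{lem:perc}(a) gives
\begin{equation}\label{eq:life}
\P(\tau_n\le lT)\le lq^M\le le^{-cn^d}.
\end{equation}
In any unit of time, with probability at least $e^{-Cn^d}$, all neurons leak and none rings. These two facts give the bounds on $\E\tau_n$.

Put $t_n=5MT$ and $\nu_n=P^n_{t_n}(\mathbf 1,\cdot)$. Suppose that $x$ has $u$ consecutive alive blocks and that $t\in[4MT,5MT]$. Apply Proposition \ref{prop:memory} to indicator functions, with $b=M$, using (E1) and (E2). It gives
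\[\|P^n_t(x,\cdot)-\nu_n\|\le2q^u+9Mq^M+CDn^de^{-M}.\]
Now start from any state. By Lemma \ref{lem:block}(c), with probability at least $1-(1-c(R,u))^M$, there is an integer time before $M$ at which the system is extinct or has $u$ consecutive alive blocks. We apply the strong Markov property at the first such time, and let $n\to\infty$ and then $u\to\infty$. It follows that $P^n_{t_n}(x,\cdot)$ is asymptotically a mixture of $\delta_0$ and $\nu_n$, uniformly in $x$. By \eqref{eq:life}, $\nu_n(\{0\})\to0$, so the weight of $\nu_n$ is $\P_x(\tau_n>t_n)$ up to a vanishing error. This is (iv) for $t=t_n$. The Markov property at time $t-t_n$ extends it to all $t\ge t_n$.

The rest follows the scheme of \cite{cgov}. Let $\mathcal H_n(t)=\P_{\nu_n}(\tau_n>t)$. By (iv),
\begin{equation}\label{eq:mult}
\sup_x\ \sup_{s\ge t_n,\;t\ge0}\big|\P_x(\tau_n>s+t)-\P_x(\tau_n>s)\,\mathcal H_n(t)\big|\to0 .
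\end{equation}
Choose $\beta_n$ with $\mathcal H_n(\beta_n)=e^{-1}$. By \eqref{eq:life}, $\beta_n/t_n\to\infty$. Integrating \eqref{eq:mult} against $\nu_n$ gives $\mathcal H_n(\beta_nt)\to e^{-t}$ for rational $t>0$, and then for all $t>0$ by monotonicity. For initial states at least $\mathbf 1$, \eqref{eq:life} and \eqref{eq:mult} with $s=t_n$ now show that $\tau_n/\beta_n$ converges in distribution to an exponential variable of mean $1$.

Finally, \eqref{eq:mult} gives $\sup_x\P_x(\tau_n>2\beta_n)\le1/2$ for large $n$. Hence $\tau_n/\beta_n$ is uniformly integrable, and $\E\tau_n/\beta_n\to1$.
\end{proof}

\subsection{Convergence of the temporal averages}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Subtracting a constant, we assume that $\mu(f)=0$. For fixed $b$, we claim that
\begin{equation}\label{eq:forget}
\limsup_{n\to\infty}\ \sup_{T\le s\le s_n+W_n}\E\,|P^n_{bT}f(X(s))|\le C_fe^{-b}.
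\end{equation}
For $s\le t_n$, apply Proposition \ref{prop:memory} to $X(s)$ and $Y=\mathbf 1$. Then use that $P^n_{bT}f(\mathbf 1)$ converges to $P_{bT}f(\mathbf 1)$, which is at most $C_fe^{-b}$ in absolute value. For $s>t_n$, note that $\P(\tau_n\le s_n+W_n)\to0$ by (ii). So, by (iv), the law of $X(s)$ is uniformly close to $\nu_n$. This is the law at time $t_n$ of the system started from $\mathbf 1$, for which the bound has just been proven.

If $s'\ge s+(b+1)T$, the Markov property gives
\[|\E f(X(s))f(X(s'))|\le\|f\|_\infty\,\E|P^n_{bT}f(X(s'-bT))| .\]
Since $W_n\to\infty$, \eqref{eq:forget} shows that the second moment of the temporal average has upper limit at most $C_fe^{-b}$. As $b$ is arbitrary, the average tends to $0$ in $L^2$.

For the spike count, take $f(x)=\phi(x_i)$. The difference between $N_i([s_n,s_n+W_n])$ and $\int_{s_n}^{s_n+W_n}\phi(X_i(t))\,dt$ is a martingale increment of variance at most $W_n$.
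\end{proof}

\subsection{Spontaneous activity}

\begin{proof}[Proof of Theorem \ref{thm:spont}]
With $m\equiv\phi(0)$, every state is $r$-active at every site, for every $r$. Choose $T$, and then $D_0$, such that Proposition \ref{prop:contr} holds with $\beta=1/2$. Suppose that $|f(x)-f(y)|\le\sum_kv_k\delta(x_k,y_k)$, where $v_k\le e^{\kappa\dist(k,l)}v_l$. Then $P_Tf$ satisfies the same inequality with $v/2$ in place of $v$. Iterating,
\[\sup_{x,y}|P_tf(x)-P_tf(y)|\le2^{-\lfloor t/T\rfloor}\sum_kv_k .\]
For indicator functions we take $v_k=D\le|V|$, which gives the first assertion.

On nearest-neighbor tori we take $v_k=C_fe^{-\kappa\dist(0,k)}$, and we let the side tend to infinity. The resulting bound on $\Z^d$ gives uniqueness and exponential convergence. Existence follows from tightness and the Feller property, as above.
\end{proof}

\end{document}
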